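\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\st}{\mathrm{s}}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\git}{/\!/}
\newcommand{\one}{\mathbf 1}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\bfd}{\mathbf d}
\newcommand{\bA}{\mathbb A}
\newcommand{\bD}{\mathbb D}
\newcommand{\bF}{\mathbb F}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
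\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\tU}{\widetilde U}
\newcommand{\tX}{\widetilde X}
\newcommand{\tY}{\widetilde Y}

\title{Purity and the motives of good quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that weak and strong purity of the Frobenius action pass from a scheme over a
finite field to any good quotient of it by a split reductive group, whatever the
singularities and the stabilizers, and we give an exact converse. The underlying
statement holds over any perfect field: the rational motive of the quotient lies in the
thick subcategory generated by the Tate twists of the motive of the scheme. For a smooth
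variety, the same is true of every complete good quotient of an open subset, and of every
GIT quotient if the variety is projective over an affine one. Strictly semi-stable points
are allowed throughout. Quiver moduli are treated as an application.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{\bf Introduction}

Let $X$ be a separated scheme of finite type over a finite field $\bF_q$, and write
$H^*(X)$ for the $l$-adic cohomology of its base change to $\bar\bF_q$. One calls $X$
{\it strongly pure} if the eigenvalues of Frobenius on $H^*(X)$ are integer powers of $q$,
and {\it weakly pure} if they are such powers multiplied by roots of unity. For smooth $X$,
the number $|X(\bF_{q^n})|$ is then a polynomial, respectively a periodic polynomial, in $q^n$.

\medskip

Weak purity was introduced by Brion and Peyre \cite{BP10}, who established it for
homogeneous varieties. Brion and Joshua proved that both properties pass in either
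direction along torsors under split connected groups \cite[Theorem 0.1]{BJ12}. They also
proved that both pass from a smooth variety $X$ to a geometric invariant theory (GIT)
quotient $X\git G$, provided that (i) all semi-stable points are stable and (ii) the
semi-stable locus is the open stratum of an equivariantly perfect stratification
\cite[Theorem 0.2]{BJ12}. They proposed to look for motivic versions of these results.

\medskip

In both theorems the stabilizers are finite, so that the cohomology of the quotient is an
equivariant cohomology group. This fails for a general quotient. The methods of Kirwan
\cite{Kir84, Kir85, Kir86} then compute the cohomology of a partial desingularization and
the intersection cohomology, rather than the cohomology of the quotient itself. The purpose
of this paper is to remove every hypothesis on stabilizers, and to do so for motives.

\medskip

The paper is organized as follows. Let $G$ be a split connected reductive group over a
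perfect field $k$, with split maximal torus $T$. Write $h(X)$ for the cohomological motive
of $X$ with rational coefficients, $h_c(X)$ for its version with compact supports, and
$\gen{\ \cdot\ }$ for the thick subcategory generated by a family of objects and their Tate
twists. The first section deals with arbitrary good quotients.

\begin{theorem}\label{thm:A} (See Theorem~\ref{thm:main1} and Corollary~\ref{cor:purity}.)
Let $X \to Y$ be a good quotient by $G$, where $X$ may be singular. For a subtorus
$S \subseteq T$ with centralizer $C_S$, put $Y_S = X^S\git C_S$; thus $Y_{\{1\}} = Y$. Then
$$
\gen{h(X)} = \gen{h(Y_S) \mid S \subseteq T}.
$$
In particular, if $X$ is mixed Tate, then so is $Y$. If $k$ is finite, the following hold.

\medskip

{\rm (i)} If $X$ is weakly (strongly) pure, then so is $Y$.

\medskip

{\rm (ii)} $X$ is weakly (strongly) pure if and only if all the $Y_S$ are.
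\end{theorem}

For a torsor, $Y_S$ is empty unless $S$ is trivial, and one recovers both directions of
\cite[Theorem 0.1]{BJ12} for the group $G$. We prove the theorem relatively over $Y$ and,
in the $l$-adic setting, with coefficients in any equivariant constructible sheaf.

In the second section we pass from a smooth variety to an open subset of it. We denote by
$Y^{\st}$ the open part of a good quotient $Y$ which parametrizes the closed orbits with
finite stabilizers.

\begin{theorem}\label{thm:B} (See Theorems~\ref{thm:main2} and~\ref{thm:main3}.)
Let $X$ be a smooth $G$-scheme with an invariant morphism to a scheme $B$. Let $Y$ be a good
quotient of a $G$-stable open subset of $X$, and assume that $Y$ is proper over $B$. Then
$$
h(Y),\ h(Y^{\st}) \in \gen{h(X)} \quad \text{and} \quad
h_c(Y),\ h_c(Y^{\st}) \in \gen{h_c(X)}.
$$
\end{theorem}

It follows that hypothesis (i) of Brion and Joshua can always be omitted. Hypothesis (ii)
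can be omitted as well when $X$ is projective over an affine variety, or when $X\git G$ is
complete (Corollary~\ref{cor:git}). Examples show that (ii) cannot simply be deleted, and
that Theorem~\ref{thm:B} fails for singular projective $X$ (Remarks~\ref{rem:sharp}).

The third section specializes to linear actions.

\begin{corollary} (See Theorem~\ref{thm:main4} and Corollary~\ref{cor:quiver}.)
Every GIT quotient of a $G$-module, or of its projectivization, is mixed Tate, and so is
its stable locus. Over $\bF_q$, Frobenius acts semi-simply on their cohomology, with powers
of $q$ as eigenvalues. This applies to quiver moduli for all dimension vectors and stabilities.
\end{corollary}

Theorem~\ref{thm:A}(i) is an analogue for Frobenius eigenvalues of the Conner conjecture,
according to which acyclicity passes to orbit spaces of compact Lie groups. That conjecture
was proved by Oliver \cite{Ol76}, and transferred to complex reductive quotients by Kraft,
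Petrie and Randall \cite{KPR89}. From the theory of compact transformation groups we borrow
the rational acyclicity of the variety of maximal tori, the localization theorem, and the
filtration by ranks of stabilizers (see \cite{Ol76, Qu71}). The behaviour of the mixed Tate
property under $\GL_n$-torsors was studied by Totaro \cite{To16}. We also need a base change
theorem for good quotients. For sheaves over the complex numbers it is due to Kinjo
\cite{Kj24}; we give a proof which applies to motives and in any characteristic. Like his,
it uses an auxiliary GIT quotient, which we construct with the flag variety in the manner of
Teleman \cite{Te00}. The proof of Theorem~\ref{thm:B} is a variant of the familiar method of
extending the diagonal of a moduli space, used for quivers by King and Walter \cite{KW95}.

\section{\bf Purity and good quotients}

\subsection{Motives and $l$-adic sheaves}

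From now on $k$ is a perfect field, and schemes are separated and of finite type over $k$.
We attach to each scheme $X$ a triangulated category $D(X)$, in one of two ways.

\medskip

\noindent
(M) $D(X)$ is the category of constructible motives over $X$ with rational coefficients \cite{CD19}.

\noindent
(L) $k$ is a finite field or its algebraic closure, and $D(X) = D^b_c(X, \bQ_l)$, with $l$ invertible in $k$.

\medskip

The two cases are treated together. The unit object is written $\one$, and functors are
derived unless stated otherwise. We use freely the six operations, Verdier duality $\bD$,
proper and smooth base change, homotopy invariance, the K\"unneth formula, Chern classes and
Gysin maps. We also use the following two facts, which are classical in case (L). For case
(M), see \cite[\S\S 3.3, 4.3, 4.4, 14.3, 15.2]{CD19}.

\medskip

\noindent
(P1) A morphism of $D(X)$ is an isomorphism if it is so at every geometric point (in case
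(L), at every $\bar k$-point). The six operations commute with extension of the base field,
and every object over a field is dualizable.

\medskip

\noindent
(P2) Let $f: Z' \to Z$ be a finite morphism, invariant under a finite group $\Gamma$ acting
on $Z'$. If $Z'/\Gamma \to Z$ is bijective on geometric points, then
$K \simeq (f_*f^*K)^{\Gamma}$ for every $K \in D(Z)$.

\medskip

Given $f : Z \to B$ and $K \in D(Z)$, we put $h_B(Z,K) = f_*K$. Pull-backs are often left
implicit in this notation. We omit $K$ if $K = \one$, and we omit $B$ if it is the spectrum
of the base field; in the latter case we also put $h_c(Z) = f_!\one$.

\begin{definition}
{\rm (i)} For a family of objects $K_i$ of $D(B)$, let $\gen{K_i}$ be the smallest full
triangulated subcategory which contains them and is closed under direct summands and under
the Tate twists $(n)$, $n \in \bZ$. A scheme $Z$ is {\it mixed Tate} if
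$h(Z) \in \gen{\one}$ in case (M).

{\rm (ii)} In case (L) with $k = \bF_q$, an object of $D(\Spec k)$, or its geometric
cohomology, is {\it strongly pure} if each eigenvalue of Frobenius has the form $q^j$ with
$j \in \bZ$. It is {\it weakly pure} if each eigenvalue has the form $\zeta q^j$ with
$\zeta$ a root of unity.
\end{definition}

A triangulated functor $\Phi$ which commutes with twists sends $\gen{K}$ into
$\gen{\Phi K}$. We apply this constantly to direct images and tensor products.

In \cite{BJ12} it is also required that $j \ge 0$. This is automatic for the cohomology of
the local systems considered there, which have weights $\ge 0$: use a proper hypercovering by
smooth schemes \cite{dJ96} and \cite[\S 3.3]{De80}. It is automatic for
$H^*_c(Z)$ as well, since the eigenvalues are algebraic integers.

\begin{lemma}\label{lem:split}
Let $f : Z' \to Z$ be surjective. Assume that $f$ is finite and $Z$ is normal, or that $f$
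is proper and $Z$ is smooth. Then $K \to f_*f^*K$ has a retraction for every $K \in D(Z)$.
\end{lemma}

\begin{proof}
By the projection formula we may take $K = \one$. We may assume that $Z$ is connected, and
replace $Z'$ by any scheme mapping to it. In the first case, take the normalization of $Z$
in a large finite normal extension of its function field, and apply (P2). In the second
case, by \cite{dJ96} we may assume that $Z'$ is smooth, connected and generically finite
over $Z$. The composite of $\one \to f_*\one$ with the Gysin map is then multiplication by
$\deg f$.
\end{proof}

\begin{lemma}\label{lem:line}
Let $L$ be a line bundle on $Z$, let $Z_n$ be the complement of the zero section in
$L^{\oplus n}$, and let $K \in D(Z)$. Suppose that $Z$ is covered by $m$ open subsets, on
each of which a non-zero power of $L$ is trivial. Then $c_1(L)^m = 0$, the map
$K \to h_Z(Z_n,K)$ has a retraction for $n \ge m$, and $\gen{h_Z(Z_1,K)} = \gen{K}$.
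\end{lemma}

\begin{proof}
The class $c = c_1(L): \one \to \one(1)[2]$ vanishes on each of the open subsets, so it
factors through $i_*\one$, where $i$ is the inclusion of the complement. The tensor product
of these $m$ objects is zero, whence $c^m = 0$. By the Gysin triangle, $h_Z(Z_n,K)$ is a
cone of $c^n : K(-n)[-2n] \to K$. This gives the retraction, and shows that
$h_Z(Z_1,K) \in \gen{K}$. By the octahedral axiom, the cone of $c^m$ is an iterated
extension of shifted twists of the cone of $c$. Hence its summand $K$ lies in
$\gen{h_Z(Z_1,K)}$.
\end{proof}

\subsection{Good quotients}

We fix a split connected reductive group $G$ with split maximal torus $T$. A {\it good
quotient} of a $G$-scheme $X$ is an affine invariant morphism $\pi : X \to Y = X\git G$
such that $\cO_Y = (\pi_*\cO_X)^G$. Stabilizers of geometric points are given their reduced
structure; by (P2), we need not distinguish an orbit $G\cdot x$ from $G/G_x$.

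The following facts hold in any characteristic (see \cite{MFK94, Se77, Al14}). A good
quotient exists as soon as $X$ has an affine invariant morphism to some scheme. It is
surjective, and sends closed $G$-stable subsets to closed subsets. A finite equivariant
morphism induces a finite morphism of quotients. For any $Y' \to Y$, the map
$(X \times_Y Y')\git G \to Y'$ is finite and bijective on geometric points. Each geometric
fiber $X_y$ contains a unique closed orbit $O_y$, and the stabilizer of a point of $O_y$ is
reductive \cite{Ri77}.

Since $X$ is covered by finitely many open subsets which embed into $G$-modules, there are
only finitely many fixed loci $X^S$ of subtori $S \subseteq T$, and finitely many tori of
the form $T_x^o$. The centralizer $C_S$ of such an $S$ is split connected reductive. If $N_S$
is the normalizer, then $W_S = N_S/C_S$ is a subquotient of the Weyl group. We shall need two
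deeper results.

\medskip

\noindent
(G1) If $x \in X_y$ is fixed by a torus $S \subseteq G$ (possibly trivial), then there is a
cocharacter $\lambda$ commuting with $S$ such that $\lim_{t \to 0} \lambda(t)\cdot x \in O_y$.
Indeed, if $x \notin O_y$, then Kempf's optimal parabolic subgroup contains $G_x$, and each of
its maximal tori contains an optimal cocharacter \cite[Theorem 3.4, Corollary 3.5]{Ke78}.

\medskip

\noindent
(G2) For a subtorus $S \subseteq T$, the morphism $\nu_S : Y_S = X^S\git C_S \to Y$ is finite.
This is due to Luna \cite{Lu75} in characteristic zero. In general it follows from
\cite[Theorem 1.1]{BGM19}, since tori are $G$-completely reducible.

\medskip

The next lemma provides a related action which has finite stabilizers.

\begin{lemma}\label{lem:enlarge}
Let $\pi: X \to Y$ be a good quotient. There exist a $G$-variety $\Pi$, which is the product
of a projective space and the flag variety, a closed point $v \in \Pi$, and a $G$-stable open
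subset $\tX \subseteq X \times \Pi$ containing $X \times v$, with the following properties.

{\rm (i)} $G$ acts on $\tX$ with finite stabilizers, and $\tX$ has a good quotient $\tY$
which is proper over $Y$.

{\rm (ii)} There are a $G$-torsor $E \to Z$ and a finite surjective equivariant morphism
$E \to \tX$. The induced morphism $Z \to \tY$ is finite and surjective.
\end{lemma}

\begin{proof}
Embed $G$ as a closed orbit in a $G$-module $V$. Then $\bP = \bP(V \oplus k)$ has a properly
stable point. Let $\cB$ be the flag variety, $b_0 \in \cB$ a $T$-fixed point, and
$\Pi = \bP \times \cB$. Let $\Sigma$ be the finite set of non-trivial tori of the form
$T_z^o$, where $z$ is a geometric point of $X \times \bP$. Choose an ample $G$-linearized line
bundle $M$ on $\cB$ whose weight $\chi$ at $b_0$ is non-trivial on every member of $\Sigma$.
This is possible because the weights of ample bundles are the lattice points of an open cone.

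Put $M_N = \cO(N) \boxtimes M$. For $N \gg 0$, the Hilbert--Mumford criterion shows that
$\Pi$ has an $M_N$-stable closed point $v$ (see \cite[Proposition 2.18]{MFK94}). Also, for
$N \gg 0$ and every weight $\mu$ of $(V\oplus k)^*$, the character $N\mu + \chi$ is
non-trivial on every member of $\Sigma$. Let $\tX$ be the $M_N$-semi-stable locus of
$X \times \Pi$, formed over each affine open subset of $Y$. It contains $X \times v$, and has
the good quotient
$$
\tY = \Proj_Y \bigoplus_{n \ge 0} \big( \pi_*\cO_X \otimes H^0(\Pi, M_N^n) \big)^G,
$$
which is proper over $Y$.

Suppose that some stabilizer in $\tX$ is infinite. Then so is the stabilizer $H$ of a point
$(z,b_0)$ of a closed orbit. The group $H^o$ is reductive and lies in a Borel subgroup, so it
is a torus. After conjugating within that Borel subgroup, we have $H^o = T_z^o \in \Sigma$.
This torus acts on the fiber of $M_N$ at $(z,b_0)$ through some $N\mu + \chi$, hence
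non-trivially. This contradicts semi-stability, and proves (i).

An algebraic stack of finite type with quasi-finite diagonal admits a finite surjective
morphism from a scheme \cite[Theorem 2.7]{EHKV01}. Applied to $[\tX/G]$, this gives $E$ and
$Z$. Since $Z = E\git G$, the morphism $Z \to \tY$ is finite and surjective.
\end{proof}

Call $K \in D(X)$ {\it invariant} if its pull-backs under the action and the projection
$G \times X \to X$ are isomorphic. This property is preserved by equivariant pull-back, and
by extension by zero from a $G$-stable locally closed subscheme.

\begin{proposition}\label{prop:bc}
Let $\pi : X \to Y$ be a good quotient and let $K \in D(X)$ be invariant.

{\rm (i)} The formation of $\pi_*K$ commutes with any base change $Y' \to Y$, including
passage to a geometric point.

{\rm (ii)} For each geometric point $y$, the restriction $(\pi_*K)_y \to h(O_y,K)$ is an
isomorphism.

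{\rm (iii)} We have $\pi_*K \otimes K' \simeq \pi_*(K \otimes \pi^*K')$ for all $K' \in D(Y)$.
\end{proposition}

\begin{proof}
(i) We may assume that $Y$ is affine. A finite-dimensional submodule of $\cO(X)$ containing
generators of the algebras $\cO(X)$ and $\cO(Y)$ yields a closed immersion $i$ of $X$ into a
$G$-module $V$, such that $Y \to V\git G$ is also a closed immersion. Replacing $(X,K)$ by
$(V,i_*K)$, we may assume that $X$ is smooth.

Let $E \to Z$ be as in Lemma~\ref{lem:enlarge}, and let $u : E \to X$ be the natural map.
Locally on $Z$ for the \'etale topology, $E = G \times Z$ and $u^*K$ is pulled back from $Z$,
by invariance. By the K\"unneth formula, $h_Z(E,K)$ commutes with base change. So does
$h_Y(E,K)$, because $Z$ is proper over $Y$.

Let $E_v \subseteq E$ be the preimage of $X \times v$. The restriction $f : E_v \to X$ of $u$
is finite and surjective. Consider the maps
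$$
h_Y(X,K) \longrightarrow h_Y(E,K) \longrightarrow h_Y(E_v,K) = h_Y(X,f_*f^*K)
\longrightarrow h_Y(X,K),
$$
the last of which comes from Lemma~\ref{lem:split}. Their composite is the identity. There
are corresponding maps over $Y'$, obtained by pulling back the retraction, and the two
sequences are compatible with the base change morphisms. Thus the base change morphism for
$h_Y(X,K)$ is a retract of that for $h_Y(E,K)$, and is an isomorphism.

(ii) By (i), we may assume that $k$ is algebraically closed and that $X$ is affine and
reduced, with a unique closed orbit $O$. It suffices to show that $h(X,K) = 0$ for every
invariant $K$ with $K|_O = 0$.

For a cocharacter $\lambda$ of $T$, let $X_\lambda$ be the closed subset of those $x$ for which
$\lim_{t \to 0}\lambda(t)\cdot x$ exists and lies in $O$. The action of $\lambda$ extends to a
morphism $a : \bA^1 \times X_\lambda \to X_\lambda$. The object $a^*K$ vanishes on
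$0 \times X_\lambda$, and on $\bG_m \times X_\lambda$ it is isomorphic to the pull-back of $K$
by the projection. Hence $h(\bA^1 \times X_\lambda, a^*K) = 0$, by homotopy invariance. Since
$a$ has the section $x \mapsto (1,x)$, we obtain $h(X_\lambda,K) = 0$.

The subset $X_\lambda$ is stable under the parabolic subgroup $P_\lambda$ attached to
$\lambda$, and the action map $G \times^{P_\lambda} X_\lambda \to X$ is proper. By invariance and
smooth base change, the pull-back of $h_{G/P_\lambda}(G \times^{P_\lambda} X_\lambda, K)$ to $G$ is
constant with value $h(X_\lambda,K) = 0$. Thus $h(G \times^{P_\lambda} X_\lambda,K) = 0$. If $X$ is
embedded in a $G$-module, then $X_\lambda$ depends only on the signs of the weights on
$\lambda$; so there are finitely many of these subsets. By (G1), a finite disjoint union of
the schemes $G \times^{P_\lambda} X_\lambda$ gives a proper surjective morphism $f: X' \to X$,
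with $h(X',K) = 0$ for all $K$ as above.

Let $j$ be the inclusion of the smooth locus of $X$. By Lemma~\ref{lem:split} and proper base
change, $j_!j^*K$ is a summand of $f_*f^*j_!j^*K$. As $j_!j^*K$ is invariant and vanishes on
$O$, it follows that $h(X,j_!j^*K) = 0$. We conclude by induction on the dimension, applied
to the singular locus.

(iii) By (i) and (P1) we may assume that $Y$ is a geometric point. Then $K'$ is dualizable,
and the assertion is formal.
\end{proof}

\subsection{Finite stabilizers and fixed points of tori}

\begin{definition}
A {\it coefficient sheaf} $\cF$ on a $G$-scheme $X$ is the object $\one$ in case (M), and is
any $G$-equivariant constructible $\bQ_l$-sheaf in case (L). Given a good quotient
$\pi : X \to Y$, we put $\cF^\flat = \one_Y$ in case (M), and $\cF^\flat = R^0\pi_*\cF$ in
case (L).
\end{definition}

There is a natural map $\pi^*\cF^\flat \to \cF$. In case (L), Proposition~\ref{prop:bc} gives
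$(\cF^\flat)_y = (\cF_x)^{G_x}$ for $x \in O_y$. In particular, $(\pi^*\cM)^\flat = \cM$ for
every constructible sheaf $\cM$ on $Y$. Since $G$ is connected, all morphisms between
equivariant sheaves are equivariant. Likewise, a subtorus which acts trivially on $X$ acts
trivially on $\cF$.

\begin{proposition}\label{prop:finite}
Let $\pi : X \to Y$ be a good quotient for an action with finite stabilizers, for instance a
$G$-torsor. Let $K \in D(Y)$, and let $\cF$ be a coefficient sheaf on $X$.

{\rm (i)} We have $\gen{h_Y(X,K)} = \gen{K}$.

{\rm (ii)} The map $K \to h_Y(X\git T,K)$ has a retraction.

{\rm (iii)} The map $h_Y(X,\cF^\flat) \to h_Y(X,\cF)$ is an isomorphism. Hence
$\gen{\pi_*\cF} = \gen{\cF^\flat}$.
\end{proposition}

\begin{proof}
Each geometric fiber of $\pi$ is a single orbit. In (i) we may take $K = \one$, by
Proposition~\ref{prop:bc}(iii).

Suppose first that $G = T$, and let $\pi_*\cO_X = \bigoplus_\chi \cA_\chi$ be the weight
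decomposition. A semi-invariant which is non-zero at a point $x$ is invertible over a
neighborhood of $\pi(x)$. The weights of these semi-invariants generate a subgroup of finite
index, because $T_x$ is finite. Hence there is an $N > 0$ such that every $\cA_{N\chi}$ is a
line bundle on $Y$, locally generated by a unit. Then $X' = \Spec_Y \bigoplus_\chi \cA_{N\chi}$ is
a torsor over $Y$ under a split torus. On orbits, $X \to X'$ is an isogeny of tori, so it
induces an isomorphism $h_Y(X') \simeq h_Y(X)$ by Proposition~\ref{prop:bc}(ii). Now (i)
follows by repeated use of Lemma~\ref{lem:line}.

In general, factor $\pi$ as $X \overset{\rho}{\to} Z \overset{\sigma}{\to} Y$, where
$Z = X\git T$. We have just seen that $\gen{\rho_*\one} = \gen{\one_Z}$, so that
$\gen{\pi_*\one} = \gen{\sigma_*\one}$. Consider the objects of $D(Z)$ for which $\sigma_*$
satisfies base change and the projection formula. They form a thick subcategory stable under
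twists. It contains $\rho_*\one$, by Proposition~\ref{prop:bc} for $\rho$ and $\pi$; so it
contains $\one_Z$.

The rational Chow ring of $T\backslash G$ is generated by the Chern classes of the characters
of $T$. Choose homogeneous polynomials $p_1 = 1, p_2, \ldots, p_m$ in the characters, of
degrees $d_1,\ldots,d_m$, which give a basis of that ring. Evaluating them on the classes
$\frac{1}{N}c_1(\cA_{N\chi})$ on $Z$, we obtain a morphism
$$
\varphi : \bigoplus_{i=1}^m \one_Y(-d_i)[-2d_i] \longrightarrow \sigma_*\one.
$$
Assertions (i) and (ii) will follow once $\varphi$ is known to be an isomorphism. Let $y$ be
a geometric point, with $O_y = G/H$. The natural map $T\backslash G \to Z_y$ is finite and
surjective, and its fibers are the orbits of the finite group $H$. So
$h(Z_y) \to h(T\backslash G)$ has a retraction, by (P2). Its composite with $\varphi_y$ is an
isomorphism, since $T \backslash G$ is an affine space bundle over the flag variety, which is
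cellular. Hence $\varphi_y$ is an isomorphism, and (P1) applies.

Assertion (iii) is trivial in case (M). In case (L), it is checked on stalks. As $H$ acts
trivially on $H^*(G)$, we have
$H^*(G/H,\cF) = (H^*(G) \otimes \cF_x)^H = H^*(G/H) \otimes (\cF_x)^H$.
\end{proof}

We shall use finite approximations to the Borel construction. If a torus $S = \bG_m^r$ acts on
a scheme $X$, put
$$
X_{[n]} = \big( X \times (\bA^n \setminus 0)^r \big)/S.
$$
This is a Zariski locally trivial bundle over $(\bP^{n-1})^r$ with fiber $X$. A coefficient
sheaf $\cF$ on $X$ descends to a sheaf on $X_{[n]}$, still denoted by $\cF$. Let $X \to B$ be
invariant. If $K \in D(X)$ and $K_n \in D(X_{[n]})$ have isomorphic pull-backs to
$X \times (\bA^n\setminus 0)^r$, then Lemma~\ref{lem:line} gives
\begin{equation}\label{eqn:borel}
\gen{h_B(X_{[n]},K_n)} = \gen{h_B(X \times (\bA^n \setminus 0)^r,K)} = \gen{h_B(X,K)}.
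\end{equation}
Here is the form of the localization theorem that we need.

\begin{lemma}\label{lem:loc}
Let a split torus $S$ act on $X$, let $X \to Y$ be affine and invariant, and let $\cF$ be a
coefficient sheaf. Then $h_Y(X^S,\cF) \in \gen{h_Y(X,\cF)}$.
\end{lemma}

\begin{proof}
By induction on $\dim S$, we may assume that $S = \bG_m$. Then $X \setminus X^S$ is covered by
finitely many $S$-stable open subsets, say $m$ of them, each carrying an invertible
semi-invariant of non-zero weight. Let $c$ be the pull-back to $X_{[m+1]}$ of the hyperplane
class of $\bP^m$. Let $i$ be the inclusion of $X^S \times \bP^m$ in $X_{[m+1]}$, and $j$ that of
the complement. An invertible semi-invariant of non-zero weight trivializes a non-zero power
of $\cO(1)$. Thus $j^*c^m = 0$, by Lemma~\ref{lem:line}.

So $c^m$ acts as zero on the first term of the triangle $j_!j^*\cF \to \cF \to i_*i^*\cF$.
Therefore $c^m : i_*i^*\cF \to i_*i^*\cF(m)[2m]$ factors through $\cF(m)[2m]$. Now the identity
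of $h_Y(X^S,\cF)$ is the composite of pull-back to $X^S \times \bP^m$, multiplication by $c^m$,
and integration over $\bP^m$. It therefore factors through $h_Y(X_{[m+1]},\cF)(m)[2m]$, and we
conclude by \eqref{eqn:borel}.
\end{proof}

\subsection{Descent of purity}

We can now prove the main theorem.

\begin{theorem}\label{thm:main1}
Let $\pi : X \to Y$ be a good quotient and $\cF$ a coefficient sheaf on $X$. For a subtorus
$S \subseteq T$, put $\cF_S = \nu_{S*}\big( (\cF|_{X^S})^\flat \big)$, where $\flat$ refers to
the quotient $X^S \to Y_S$. Then, in $D(Y)$,
$$
\gen{\pi_*\cF} = \gen{\cF_S \mid S \subseteq T}.
$$
This category contains $\cF^\flat$. It also contains $j_!j^*\cF^\flat$, where
$j : Y^{\st} \to Y$ is the inclusion.
\end{theorem}

\begin{proof}
Define the {\it rank} of a point $y$ to be the rank of the stabilizer of a point of $O_y$. By
(G1), a torus which fixes a point of $X_y$ also fixes a point of $O_y$. So the locus of rank
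$\ge r$ is the union of the sets $\pi(X^S)$ with $\dim S \ge r$, and it is closed. The locus of
rank $0$ is $Y^{\st}$.

For $K \in D(Y)$, let $K^{(r)}$ be the restriction of $K$ to the locus of rank $r$, extended by
zero. Then $K$ is an iterated extension of the $K^{(r)}$. Put
$$
A = \pi_*\cF, \qquad A_S = h_Y(X^S,\cF).
$$
The objects $A_S$ and $\cF_S$ are supported in rank $\ge \dim S$, and $A_S \in \gen{A}$ by
Lemma~\ref{lem:loc}.

\medskip

{\it Step 1. For every $r$, we have}
\begin{equation}\label{eqn:rank}
(\cF^\flat)^{(r)} \in \gen{A^{(r)}} = \gen{A_S^{(r)} \mid \dim S = r}
= \gen{\cF_S^{(r)} \mid \dim S = r}.
\end{equation}

By Proposition~\ref{prop:bc}(i) and (P2), we may replace $X$ by the preimage of the locus of
rank $r$. So assume that all points have rank $r$.

Let $\dim S = r$ and $x \in X^S$. Then $S$ is a maximal torus of $G_x$, and $S = T_x^o$; in
particular only finitely many such $S$ have fixed points. If the $C_S$-orbit of $x$ is closed,
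then $(C_S)_x^o$ is reductive with the central maximal torus $S$, hence equals $S$. It follows
that $C_S/S$ acts on all of $X^S$ with finite stabilizers. By Proposition~\ref{prop:finite},
$\gen{A_S} = \gen{\cF_S}$. It remains to show that $A$ and $\cF^\flat$ lie in the category
generated by these objects.

Let $S$ run over representatives of the $G$-conjugacy classes of the $r$-dimensional subtori
of $T$ having fixed points, and consider the action map
$$
u : X' = \coprod_S G \times^{N_S} X^S \longrightarrow X.
$$
The scheme $X'$ is affine over $Y$, and $X'\git G = \coprod_S Y_S/W_S$ is finite over $Y$ by (G2).
The geometric points of $X'$ are the pairs consisting of a point $x$ of $X$ and an
$r$-dimensional torus of $G_x$.

Fix a geometric point $y$, and write $O_y = G/H$, where $H$ has one of the chosen $S$ as a
maximal torus. The maximal tori of $H$ are conjugate, so $O' = u^{-1}(O_y)$ is the single orbit
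$G/N_H(S)$. It is closed, and by (G1) it lies in the closure of every orbit of $X'_y$. So it is
the only closed orbit of $X'_y$. In particular,
\begin{equation}\label{eqn:bij}
\coprod_S Y_S/W_S \longrightarrow Y \quad \text{is finite and bijective on geometric points.}
\end{equation}

The map $G/N_H(S) \to G/H$ is an \'etale locally trivial fibration with fiber $H^o/N_{H^o}(S)$.
We have $h(H^o/N_{H^o}(S)) = \one$. Indeed, $h(H^o/S)$ is the sum of the objects
$\mathrm{CH}^i(H^o/S) \otimes \one(-i)[-2i]$, and the rational Chow ring is the coinvariant algebra of
the Weyl group of $H^o$, whose invariants are the constants. It follows that
$h(O_y,\cF) \simeq h(O',\cF)$. By Proposition~\ref{prop:bc}(ii) for $X$ and for $X'$, together
with (P1) and (P2), we obtain
\begin{equation}\label{eqn:summand}
A \simeq h_Y(X',\cF) \simeq \bigoplus_S h_Y(G \times^{C_S} X^S,\cF)^{W_S}.
\end{equation}

Now consider the $C_S$-torsor and the $G$-torsor
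$$
G \times^{C_S} X^S \longleftarrow G \times X^S \longrightarrow X^S.
$$
The two pull-backs of $\cF$ to $G \times X^S$ are isomorphic. So
Proposition~\ref{prop:finite}(i) gives $\gen{h_Y(G \times^{C_S} X^S,\cF)} = \gen{A_S}$, and
\eqref{eqn:summand} shows that $A$ lies in the category generated by the $A_S$.

Finally, $\cF^\flat$ is a summand of $\bigoplus_S \cF_S$. In case (M), this follows from
\eqref{eqn:bij} and (P2). In case (L), take cohomology sheaves of degree $0$ in
\eqref{eqn:summand}, and use that both torsors are smooth with connected fibers. This proves
\eqref{eqn:rank}.

\medskip

{\it Step 2. We have $A^{(r)} \in \gen{A}$ for every $r$.}

We argue by descending induction on $r$. Let $e$ be the unit object of the open locus of rank
$\le r$, extended by zero. The cone of $A \otimes e \to A$ is an iterated extension of the
$A^{(r')}$ with $r' > r$. So $A \otimes e \in \gen{A}$, by induction. If $\dim S = r$, then
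$$
A_S^{(r)} = A_S \otimes e \in \gen{A \otimes e} \subseteq \gen{A}.
$$
Hence $A^{(r)} \in \gen{A}$, by \eqref{eqn:rank}.

By \eqref{eqn:rank} again, $\gen{A}$ contains every $(\cF^\flat)^{(r)}$. So it contains
$j_!j^*\cF^\flat$ and $\cF^\flat$. Applying this conclusion to the quotient $X^S \to Y_S$ by
$C_S$, and pushing forward to $Y$, we get $\cF_S \in \gen{A_S} \subseteq \gen{A}$ for all $S$.

\medskip

{\it Step 3. The category $\cT = \gen{\cF_S \mid S \subseteq T}$ contains $A$.}

We show by descending induction that $A^{(r)} \in \cT$. Let $\dim S = r$. For $r' > r$ we have
$\cF_S^{(r')} \in \gen{A^{(r')}} \subseteq \cT$, since $\cF_S \in \gen{A}$. For $r' < r$ we have
$\cF_S^{(r')} = 0$. As $\cF_S \in \cT$, it follows that $\cF_S^{(r)} \in \cT$. So
$A^{(r)} \in \cT$ by \eqref{eqn:rank}, and the proof is complete.
\end{proof}

In case (M), pushing forward to $\Spec k$ gives the first assertion of Theorem~\ref{thm:A}.
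Case (L) gives the following.

\begin{corollary}\label{cor:purity}
Let $\pi : X \to Y$ be a good quotient over $\bF_q$, and let $\cF$ be a $G$-equivariant
constructible $\bQ_l$-sheaf on $X$.

{\rm (i)} Every eigenvalue of Frobenius on $H^*(Y,\cF^\flat)$ has the form $q^j\alpha$, where
$j \in \bZ$ and $\alpha$ is an eigenvalue on $H^*(X,\cF)$. In particular, if $H^*(X,\cF)$ is
weakly (strongly) pure, then so is $H^*(Y,\cF^\flat)$.

{\rm (ii)} $H^*(X,\cF)$ is weakly (strongly) pure if and only if
$H^*(Y_S,(\cF|_{X^S})^\flat)$ is so for every subtorus $S \subseteq T$.
\end{corollary}

\begin{proof}
Given a subset of $\bar\bQ_l^\times$ stable under multiplication by $q^{\pm 1}$, the objects of
$D(\Spec \bF_q)$ with all their eigenvalues in that subset form a thick subcategory stable
under twists. Now apply Theorem~\ref{thm:main1}.
\end{proof}

\begin{remarks}
{\rm (i)} Weak purity of $X$ implies that of $X\git G$ for an arbitrary reductive group $G$.
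Indeed, weak purity is insensitive to finite extensions of the base field, and
$H^*(X\git G)$ is a summand of $H^*(X\git G^o)$.

{\rm (ii)} The non-trivial tori are needed in the converse. Let $f(x,y) = 0$ be a smooth affine
curve of genus one, and let $\bG_m$ act on the smooth threefold $X = \{uv = f(x,y)\}$ with
weights $1,-1$ on $u,v$. Then $Y = \bA^2$, but $Y_T$ is the curve. So $X$ is not weakly pure.
\end{remarks}

\section{\bf Purity of GIT quotients of smooth varieties}

A GIT quotient of $X$ is a good quotient of an open subset, whose cohomology still has to be
compared with that of $X$. For smooth $X$, properness of the quotient suffices for this, and
no stratification is needed.

\begin{theorem}\label{thm:main2}
Let $X$ be a smooth $G$-scheme with an invariant morphism $X \to B$. Let $U \subseteq X$ be a
$G$-stable open subset with a good quotient $Y$ which is proper over $B$. Let $\cF$ be a
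coefficient sheaf on $X$, assumed in case {\rm (L)} to be a local system. Then
$h_B(U,\cF)$ and $h_B(Y,(\cF|_U)^\flat)$ belong to $\gen{h_B(X,\cF)}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main1}, it suffices to treat $h_B(U,\cF)$. Discarding some components of
$X$, we may assume that $U$ is dense. Apply Lemma~\ref{lem:enlarge} to $U$, obtaining
$\tU \subseteq U \times \Pi$, its quotient $\tY$, and the torsor $E \to Z$. Then $\tY$ is normal
and proper over $B$. Put $\cG = (\cF|_{\tU})^\flat$.

The finite surjective map $U \times v \to U$ factors through $\tU$. So $h_B(U,\cF)$ is a summand
of $h_B(\tU,\cF)$, by Lemma~\ref{lem:split}. With Proposition~\ref{prop:finite}(iii), this gives
\begin{equation}\label{eqn:first}
h_B(U,\cF) \in \gen{h_B(\tY,\cG)}.
\end{equation}
It remains to prove that
\begin{equation}\label{eqn:second}
h_B(\tY,\cG) \in \gen{h_B(X,\cF)}.
\end{equation}
Form the approximate Borel constructions for the torus $T$. The scheme
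$R = (X \times \Pi)_{[n]}$ is smooth, and contains $R^o = \tU_{[n]}$ as a dense open subset. Since
$\Pi$ is cellular, \eqref{eqn:borel} gives $h_B(R,\cF) \in \gen{h_B(X,\cF)}$. We show that
$h_B(\tY,\cG)$ is a summand of $h_B(R,\cF)$ for $n \gg 0$.

First we claim that the composite
$$
\alpha : \cG \longrightarrow h_{\tY}(R^o,\cG) \longrightarrow h_{\tY}(R^o,\cF)
$$
has a retraction for $n \gg 0$. The second arrow is an isomorphism: apply \eqref{eqn:borel} to
the cones of $\cG \to \cF$ on $\tU$ and on $R^o$, and use Proposition~\ref{prop:finite}(iii).
For the first arrow, observe that $E_{[n]} \to \tY$ factors through $R^o$, and also factors as
$$
E_{[n]} \longrightarrow E/T \longrightarrow Z \longrightarrow \tY.
$$
For each of these three maps $f$ and each object $K$, the map $K \to f_*f^*K$ has a retraction.
For the first, which is a fiber product of bundles of the form $L^{\oplus n} \setminus 0$, this
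holds for $n \gg 0$ by Lemma~\ref{lem:line}. For the second it holds by
Proposition~\ref{prop:finite}(ii), and for the third by Lemma~\ref{lem:split}. The claim follows.

Let $\Gamma$ be the normalization of the closure in $R \times_B \tY$ of the graph of
$R^o \to \tY$, with projections $a : \Gamma \to \tY$ and $b : \Gamma \to R$. Since $\tY$ is proper
over $B$, the map $b$ is proper and surjective, and it is an isomorphism over $R^o$. The morphism
$a^*\cG \to b^*\cF$, defined on $R^o$, extends to $\Gamma$. This is trivial in case (M). In case
(L), it holds because a local system on a normal scheme is the underived direct image of its
restriction to a dense open subset.

As $R$ is smooth, Lemma~\ref{lem:split} provides a retraction $t : b_*b^*\cF \to \cF$. We thus
obtain maps
$$
h_B(\tY,\cG) \longrightarrow h_B(\Gamma,\cF) \overset{t}{\longrightarrow} h_B(R,\cF)
\longrightarrow h_B(R^o,\cF).
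$$
Over $R^o$, where $b$ is an isomorphism, $t$ is the identity. So the composite is the direct
image of $\alpha$, and it has a retraction. This proves \eqref{eqn:second}.
\end{proof}

In case (L), this shows that purity of $H^*(X,\cF)$ implies that of $H^*(Y,(\cF|_U)^\flat)$.
Compared with \cite[Theorem 2.5]{BJ12}, the local system need neither be trivialized by a
finite cover nor descend to the quotient.

To count points we need compact supports, and hence duality. The next lemma is well known in
case (L). We write $\omega_Y = \bD\one_Y$.

\begin{lemma}\label{lem:dual}
Let $X \to Y$ be a good quotient, where $X$ is smooth and connected and the stabilizers are
finite. Then $\omega_Y \simeq \one_Y(d)[2d]$, where $d = \dim Y$.
\end{lemma}

\begin{proof}
Put $\omega = \omega_Y(-d)[-2d]$. The fundamental class of $Y$ is a morphism
$\gamma : \one \to \omega$ which is invertible on the smooth locus. We may check that it is
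invertible over $\bar k$, and locally for the \'etale topology.

Through a given closed point $x$ of $X$, choose a smooth subvariety of dimension $d$ transversal
to the orbit. It is quasi-finite over $Y$ at $x$. After replacing $Y$ by a connected \'etale
neighborhood of the image of $x$, we thus have a finite morphism $f : Z \to Y$, with $Z$ smooth
and connected of dimension $d$. As $Y$ is normal, it is irreducible and $f$ is surjective. By
Lemma~\ref{lem:split}, the unit $s : \one \to f_*\one$ has a retraction $t$. The space
$\Hom(\one,f_*\one)$ is one-dimensional, so the endomorphisms of $\one_Y$ are scalars. By
duality, the same holds for $\omega$.

The functor $K \mapsto (\bD K)(-d)[-2d]$ preserves $f_*\one$. It transforms $s$ and $t$ into maps
$s' : f_*\one \to \omega$ and $t' : \omega \to f_*\one$, with $s't' = \mathrm{id}$. Over the smooth
locus of $Y$ we have $\omega = \one$, and $t'$ is a non-zero multiple of $s$. So $s's : \one \to \omega$
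and $tt' : \omega \to \one$ are invertible there. Their two composites are therefore non-zero
scalars, and $\omega \simeq \one$. Then $\gamma$ is a non-zero scalar as well.
\end{proof}

\begin{theorem}\label{thm:main3}
In the situation of Theorem~\ref{thm:main2}, the subcategory $\gen{h_Y(U)}$ of $D(Y)$ is stable
under Verdier duality. Moreover, $h(Y)$ and $h(Y^{\st})$ belong to $\gen{h(X)}$, while $h_c(Y)$
and $h_c(Y^{\st})$ belong to $\gen{h_c(X)}$.
\end{theorem}

\begin{proof}
Applying \eqref{eqn:first} and \eqref{eqn:second} with $X = U$, $B = Y$ and $\cF = \one$, we find
that $\gen{h_Y(U)} = \gen{h_Y(\tY)}$. The right-hand side is stable under $\bD$, by
Lemma~\ref{lem:dual} and the properness of $\tY \to Y$. By Theorem~\ref{thm:main1}, this category
contains $\one_Y$ and $j_!\one$. So it contains $\omega_Y$ and $j_*\omega_{Y^{\st}}$, and also
$j_*\one$ by Lemma~\ref{lem:dual}.

The direct images of $\one_Y$, $j_*\one$, $\omega_Y$ and $j_*\omega_{Y^{\st}}$ on $\Spec k$ are
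$h(Y)$, $h(Y^{\st})$, $\bD h_c(Y)$ and $\bD h_c(Y^{\st})$. They lie in $\gen{h(U)}$, hence in
$\gen{h(X)}$ by Theorem~\ref{thm:main2}. Finally, $\gen{\bD h(X)} = \gen{h_c(X)}$ since $X$ is smooth.
\end{proof}

\begin{corollary}\label{cor:git}
Let $X$ be a smooth $G$-variety over $\bF_q$ with an ample $G$-linearized line bundle. Let
$X^{\sst}$ and $X^{\st}$ be the loci of semi-stable and of properly stable points, and put
$Y = X^{\sst}\git G$. Assume one of the following:

{\rm (a)} $X$ is projective over an affine variety;

{\rm (b)} $Y$ is complete;

{\rm (c)} the restriction $H^*_G(X) \to H^*_G(X^{\sst})$ is surjective, as happens when
$X^{\sst}$ is the open stratum of an equivariantly perfect stratification.

\noindent
If $X$ is weakly (strongly) pure, then so is the cohomology of $Y$ and of
$Y^{\st} = X^{\st}/G$, with or without compact supports. Their numbers of $\bF_{q^n}$-points are
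then periodic polynomials (polynomials, respectively) in $q^n$.
\end{corollary}

\begin{proof}
In case (a), the quotient $Y$ is projective over $B = \Spec \cO(X)^G$. In case (b), take
$B = \Spec \bF_q$. Theorem~\ref{thm:main3} applies in both cases, and $H^*_c(X)$ is weakly
(strongly) pure by Poincar\'e duality.

In case (c), we use the spectral sequences
$$
H^s(BG) \otimes H^t(X) \Rightarrow H^{s+t}_G(X), \qquad
H^s_G(X^{\sst}) \otimes H^t(G) \Rightarrow H^{s+t}(X^{\sst}).
$$
As $G$ is split, $H^*(BG)$ and $H^*(G)$ are strongly pure in each degree. The first sequence shows
that $H^*_G(X)$, and hence its quotient $H^*_G(X^{\sst})$, is weakly (strongly) pure in each
degree; this step is taken from \cite{BJ12}. The second sequence gives the same for
$H^*(X^{\sst})$. Now apply Theorem~\ref{thm:main3} to the scheme $X^{\sst}$ over $B = Y$.

The last assertion follows from the trace formula.
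\end{proof}

\begin{remarks}\label{rem:sharp}
Neither properness nor smoothness can be omitted from Theorem~\ref{thm:main2}, even for quotients
by free actions of $\bG_m$. Take $q$ large, and choose ternary forms $f_3, f_4$ in $x_0,x_1,x_2$, of
degrees $3$ and $4$, such that the cubic $C = \{f_3 = 0\}$ is smooth and meets $\{f_4 = 0\}$ in
twelve distinct rational points. Let
$$
\bar J = \{x_3f_3 = f_4\} \subset \bP^3,
$$
and let $J$ be its blow-up at $p = (0:0:0:1)$. The exceptional curve is $C$. Projection from $p$
identifies $J$ with the blow-up of $\bP^2$ at the twelve points, so $J$ is strongly pure. Since $J$
has no odd cohomology, $H^1(C)$ embeds in $H^2(\bar J)$, and $H^1(C)(-1)$ is a quotient of
$H^2(J \setminus C)$. These groups have odd weights, so neither $\bar J$ nor $J \setminus C$ is
weakly pure.

\medskip

{\rm (i)} Let $X$ be the punctured affine cone over $J$ in some projective embedding. It is smooth
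and strongly pure. As $X$ is quasi-affine, the pull-back $L$ of $\cO_{\bar J}(1)$ is ample. An
invariant section $s$ of a power of $L$ comes from $J$, and it vanishes either everywhere or nowhere
on $C$. If $X_s$ is affine, then so is $J_s$, and hence $s$ vanishes on $C$. On the other hand, the
sections $x_0,x_1,x_2$ define an affine covering of $J \setminus C$. Thus $X^{\sst} = X^{\st}$, with
quotient $J \setminus C$. In particular, \cite[Theorem 0.2]{BJ12} becomes false if its hypothesis
(ii) is deleted and nothing is put in its place.

\medskip

{\rm (ii)} Let $X$ be the blow-up of the cone $\{x_3f_3 = f_4\} \subset \bP^4$ at
$(0:0:0:1:0)$, with $\bG_m$ scaling $x_4$. Projection from that point gives a morphism
$X \to \bP^3$. It is a $\bP^1$-bundle over the twelve concurrent lines $f_3 = f_4 = 0$, and an
isomorphism elsewhere. So $X$ is a singular projective variety which is strongly pure. It contains
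the punctured affine cone over $\bar J$ as an open subset, and the quotient of that subset is the
projective surface $\bar J$.
\end{remarks}

\section{\bf The motives of linear quotients and of quiver moduli}

Over a finite field, the motivic statements say more than purity: they also give semi-simplicity
of Frobenius and independence of $l$.

\begin{theorem}\label{thm:main4}
Let $X$ be a smooth mixed Tate $G$-variety which is projective over an affine variety; for
instance a $G$-module, its projectivization, or a product of flag varieties of $G$. Fix any ample
$G$-linearized line bundle, and let $Z$ be $X^{\sst}\git G$ or $X^{\st}/G$.

{\rm (i)} The motives $h(Z)$ and $h_c(Z)$ belong to $\gen{\one}$.

{\rm (ii)} If $k = \bF_q$, then each of the Frobenius modules $H^i(Z)$ and $H^i_c(Z)$ is a direct sum
of modules $\bQ_l(-j)$ with $j \ge 0$. The multiplicities do not depend on $l$.
\end{theorem}

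\begin{proof}
Assertion (i) is Theorem~\ref{thm:main3} in case (M), with $B = \Spec \cO(X)^G$.

By \cite{Qu72}, the higher $K$-groups of $\bF_q$ are finite. So $\Hom(\one,\one(j)[i])$ vanishes
over $\bF_q$ unless $i = j = 0$, in which case it is $\bQ$. The finite direct sums of objects
$\one(-j)[-i]$ are therefore closed under cones and summands, and they exhaust $\gen{\one}$. Now apply
the $l$-adic realization, which commutes with the six operations \cite[\S 7.2]{CD16}.
\end{proof}

Let $Q$ be a finite quiver, possibly with oriented cycles, and let $\bfd = (d_i)$ be a non-zero
dimension vector. The split group $G = \big(\prod_i \GL(d_i)\big)/\bG_m$ acts linearly on
$$
R(Q,\bfd) = \bigoplus_{\alpha : i \to j} \Hom(k^{d_i},k^{d_j}).
$$
A stability $\Theta$ determines a character of $G$, and thus a linearization of the trivial line
bundle. By King's theorem \cite{Kin94}, the resulting GIT quotient is the moduli space
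$M^{\Theta\text{-}\sst}(Q,\bfd)$ of semi-stable representations. Its stable locus is the moduli space
$M^{\Theta\text{-}\st}(Q,\bfd)$ of geometrically stable representations. Theorem~\ref{thm:main4}
therefore yields the following.

\begin{corollary}\label{cor:quiver}
For all $Q$, $\bfd$ and $\Theta$, the varieties $M^{\Theta\text{-}\sst}(Q,\bfd)$ and
$M^{\Theta\text{-}\st}(Q,\bfd)$ are mixed Tate over any perfect field. Over $\bF_q$, their cohomology,
with or without compact supports, is strongly pure, and Frobenius acts on it semi-simply.
\end{corollary}

\begin{remarks}
{\rm (i)} When all semi-stable representations are stable, the statement over $\bF_q$ is
\cite[Corollary 0.4]{BJ12}. In general, the existence of counting polynomials is due to Reineke
\cite{Re06}; a point count alone does not determine the eigenvalues, since these may cancel between
degrees. For generic stabilities, the intersection cohomology was computed by Meinhardt and Reineke
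\cite{MR19}.

{\rm (ii)} The vanishing of odd cohomology in \cite[Corollary 0.4]{BJ12} does not extend. The
symmetric GIT quotient of $(\bP^1)^6$ by $\mathrm{PGL}_2$ is a moduli space for the six-subspace
quiver. It is the Segre cubic, obtained from $\bP^3$ by blowing up five general points and
contracting the ten lines which join them. So it has $q^3 + 6q^2 - 4q + 1$ points over $\bF_q$, and
the negative coefficient forces the eigenvalue $q$ to occur in an odd degree.
\end{remarks}

\end{document}
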